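\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\WR}{\widetilde{\mathcal R}}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm O}
\newcommand{\sub}{\subseteq}
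\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Invariant measures and small sets in NIP expansions]{Invariant measures and small sets in NIP expansions of the real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\WR$ be an arbitrary NIP expansion of a real closed field. We prove that the orthogonal groups are definably amenable in $\WR$. More generally, an o-minimal group is definably amenable if and only if it remains so in $\WR$, and for definably compact linear groups $G^{00}$ does not change. Over the reals, we deduce that Lebesgue measure extends to an isometry-invariant finitely additive measure on all definable sets. Thus the pieces of a Banach--Tarski decomposition always have the independence property over the real field. We also obtain that every definable subset of a compact linear group is open up to a small set. Nothing is assumed about the open core, or about smallness or measurability of the added predicates.
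\end{abstract}
\maketitle

\section{Introduction}

Invariant measures are a basic tool in the study of definable groups. They also separate tame from wild geometry. The semialgebraic subsets of the sphere carry a rotation-invariant measure, and by the paradox of Hausdorff, Banach and Tarski, its arbitrary subsets do not. All measures in this paper, other than Haar and Lebesgue measure, are only required to be finitely additive.

\begin{defn}
A group $G$ definable in a structure $\mathcal N$ is \emph{definably amenable in $\mathcal N$} if there is a left-invariant probability measure on the $\mathcal N$-definable subsets of $G$.
\end{defn}

\textbf{Throughout, $R$ is a real closed field and $\WR=\langle R,<,+,\cdot,\dots\rangle$ is an NIP expansion of it.} `Definable' means definable in $\WR$ with parameters. The letter $\CM$ denotes an o-minimal reduct of $\WR$ that expands the field, for example the field itself.

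Beyond o-minimality, the best understood examples are expansions by a dense predicate: dense pairs \cite{vdd}, dense independent sets \cite{dms}, and dense divisible multiplicative groups with the Mann property \cite{dg}. For their NIP, see \cite{bdo,dms,gh}. The program of Eleftheriou, G\"unaydin and Hieronymi \cite{egh}, continued by Eleftheriou in \cite{el}, is to analyze the definable sets and groups of such structures in terms of $\CM$-definable sets and \emph{small} sets. Its starting point is that a definable set agrees with an $\CM$-definable one outside a small set, so that, for instance, Haar measure passes from $\CM$ to the pair.

This rests on tameness conditions that are verified one example at a time, and it fails in other NIP expansions. If $\partial$ is a generic derivation \cite{fk}, then neither $\{x:\partial x>0\}$ nor its complement is small, in the sense of \cite{egh}, on any interval. Moreover, every NIP theory in a countable language can be interpreted in an NIP expansion of a real closed field \cite{hnw}, so no list of examples can be expected. We show that the part of the picture that concerns compact groups follows from NIP alone.\vskip.3cm

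\noindent\textbf{Theorem A.} {\em Let $G$ be a group definable in $\CM$.
\begin{enumerate}
\item $G$ is definably amenable in $\WR$ if and only if it is definably amenable in $\CM$. In particular, $\mathrm{SO}_n(R)$ and all other definably compact groups of $\CM$ are definably amenable in $\WR$.
\item If $G$ is a definably compact subgroup of $\GL_n(R)$ and $\WR$ is sufficiently saturated, then $G^{00}$ is the same in $\WR$ as in $\CM$.
\end{enumerate}}\vskip.3cm

Definably compact groups are definably amenable in $\CM$ by \cite{hpp,hp}, and definable amenability and $G^{00}$ are known to be preserved when externally definable sets are named \cite{cps}. Under arbitrary NIP expansions, definable amenability is in general not preserved. It is already lost for $\mathrm{PGL}_2(\C)$ when a valuation is added to the complex field (Example \ref{acvf}). Theorem A says that this cannot happen over a real closed field.\vskip.3cm

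\noindent\textbf{Theorem B.} {\em Let $R=\R$. For every $n$, there is an isometry-invariant measure on the definable subsets of $\R^n$ which agrees with Lebesgue measure on those that are Lebesgue measurable.}\vskip.3cm

For $n\le 2$, Banach showed that such a measure exists on all subsets (see \cite{tw}). For $n\ge 3$, we obtain a new restriction on paradoxical decompositions.

\begin{cor}\label{corBT}
Suppose that a measurable subset of $\R^n$ is partitioned into sets $X_1,\dots,X_k$, which can be rearranged by isometries to partition a measurable set of different measure. Then $\langle\R,+,\cdot,X_1,\dots,X_k\rangle$ has the independence property.
\end{cor}

By contrast, the pieces can have the Baire property \cite{df}. Note also that sets definable in $\WR$ need not be measurable, as a dense pair already shows. Our third result provides a notion of small set in every NIP expansion.\vskip.3cm

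\noindent\textbf{Theorem C.} {\em Let $R=\R$, and let $G$ be a compact subgroup of $\GL_n(\R)$. There is a left-invariant ideal of subsets of $G$, called small, which contains all nowhere dense sets and no non-empty open set, such that every definable $X\sub G$ differs by a small set from a unique regular open set $X^\flat$. The boundary of $X^\flat$ is Haar null, and the Haar measure of $X^\flat$ defines a left-invariant measure of $X$.}\vskip.3cm

Theorem C is a form of generic compact domination, which Chernikov and Simon \cite{cs,simon-vc} established for NIP groups that are \emph{assumed} to be definably amenable. The difficulty here is to produce an invariant measure in the first place. All three theorems come from a Ramsey property of the orthogonal groups (Definition \ref{ram} and Theorem \ref{main}).

The proof is by induction on the dimension of the sphere $\Sph^d$. We enlarge its rotation group to the M\"obius group, whose point stabilizers are built from the rotation group of $\Sph^{d-1}$ and a solvable group. A minimal flow of the M\"obius group gives a topology on the translations. We show that this topology comes from finitely many valuations, and that a non-convex one would give the independence property.

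Several steps have earlier models. The topology is patterned on Johnson's canonical topology on dp-minimal fields \cite{j-can}. Lemma \ref{bounded} is a variant of his theorem that definable ring topologies on NIP fields are locally bounded \cite{j-tr}; that theorem does not apply here, since our topology is not known to be definable or Hausdorff. Lemma \ref{valuations} is in the spirit of his work on multi-valuation rings \cite{j-V}. Obtaining the independence property from square roots goes back to Duret \cite{duret}, and Halevi, Hasson and Jahnke \cite{hhj} used it to exclude a second definable V-topology on a t-henselian NIP field. Our task is to reach such a configuration starting from an arbitrary definable set.

$ $\\
\noindent\emph{Structure of the paper.} Section \ref{prelim} fixes the terminology and collects some consequences of NIP. In Section \ref{sec-top}, we introduce the topology of a flow, and show that the Ramsey property yields an invariant measure. Section \ref{sec-mobius} contains the inductive step. We conclude Theorems A, B and C in Section \ref{sec-proofs}, and discuss their optimality in Section \ref{sec-opt}.

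\section{Preliminaries}\label{prelim}

We assume the basics of NIP \cite{simon-book}, o-minimality and valuation theory \cite{ep}.

\subsection{Externally definable sets}
For an arbitrary $Z\sub R^n$, let $\Ext(Z)$ be the Boolean algebra of the sets $\{a\in Z:\ \models\phi(a,b)\}$, with $b$ in an elementary extension of $\WR$. A subfamily of $\Ext(Z)$ is \emph{uniform} if a single formula $\phi$ serves for all its members. Uniformity is preserved under Boolean combinations of bounded length, preimages under definable families of maps, and pointwise limits. By NIP, a uniform family has finite VC-dimension. Equivalently, it has no arbitrarily large \emph{independent} subfamilies, that is, finite subfamilies all of whose Boolean cells are non-empty.

The next fact is the Vapnik--Chervonenkis theorem for finite subfamilies, together with compactness of $Y^N$ (compare \cite[Proposition 7.11]{simon-book}).

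\begin{fact}\label{vc}
Let $\mu$ be a probability measure on the clopen subsets of a Stone space $Y$, let $\mathcal W$ be a family of clopen sets of finite VC-dimension, and let $\varepsilon>0$. Then there are $y_1,\dots,y_N\in Y$ such that for every $W\in\mathcal W$,
$$\big|\,\mu(W)-\tfrac1N|\{i:y_i\in W\}|\,\big|\le\varepsilon.$$
\end{fact}

Applying this to symmetric differences, we see that $\mathcal W$ is totally bounded for the pseudometric $\mu(W\triangle W')$. The following lemma is an elementary form of the known fact that the additive group of an infinite NIP field equals its $G^{00}$.

\begin{lemma}\label{qlemma}
If finitely many sets from $\Ext(\Q)$ cover $\Q$, then one of them contains both $q$ and $q+1$, for some $q\in\Q$.
\end{lemma}
\begin{proof}
Otherwise there is a finite coloring $c$ of $\Q$, with classes in $\Ext(\Q)$, such that $c(q)\ne c(q+1)$ for all $q$. For $s\in\Q^\times$ and $r\in\Q$, let $c_{s,r}(x)=c((x+r)/s)$. Fix an invariant probability measure on all subsets of $\Q$, and let the distance between two colorings be the measure of the set where they differ. The family of all $c_{s,r}$ is totally bounded. Choose $s_1,\dots,s_l$ such that every $c_{s,0}$ is within $1/4$ of some $c_{s_i,0}$. There are $r\ne r'$ such that $c_{s_i,r}$ is within $1/4$ of $c_{s_i,r'}$ for every $i$. Let $s=r-r'$. By invariance and the triangle inequality, $c_{s,s}$ is within $3/4$ of $c_{s,0}$. But these two colorings differ everywhere.
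\end{proof}

\subsection{Flows}
Let $G$ be a subgroup, not necessarily definable, of a definable group. A \emph{definable $G$-flow} is a non-empty Stone space $Y$, on which $G$ acts by homeomorphisms, such that for every clopen $W\sub Y$ the sets
$$\{g\in G: gy\in W\},\qquad y\in Y,$$
form a uniform family. The translates of each clopen set then have finite VC-dimension. The Stone space $S(G)$ of $\Ext(G)$ is a definable flow, since $\{g: g^{-1}X\in y\}$ is a pointwise limit of sets $Xh^{-1}$, $h\in G$. Subflows, finite products and Stone factors of definable flows are definable.

Every flow has a minimal subflow, and a minimal flow is covered by finitely many translates of any non-empty open set. Hence, under a factor map between minimal flows, the preimage of a closed nowhere dense set is nowhere dense.

We call $G$ \emph{$\Ext$-amenable} if $\Ext(G)$ carries a left-invariant probability measure.

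\begin{lemma}\label{average}
Let $\pi:G\to H$ be a surjective homomorphism with virtually solvable kernel, which has a section $\sigma$ that is the restriction of a definable map. If $H$ is $\Ext$-amenable, then every definable $G$-flow has an invariant probability measure.
\end{lemma}
\begin{proof}
The kernel is amenable as an abstract group, so it preserves a probability measure $\nu$ on the flow. For clopen $W$, let $f_W(h)=\nu(\sigma(h)^{-1}W)$. By Fact \ref{vc}, $f_W$ is a uniform limit of $\Ext(H)$-simple functions, so it can be integrated against an invariant measure on $\Ext(H)$. Since $f_{gW}(h)=f_W(\pi(g)^{-1}h)$, the measure $W\mapsto\int f_W$ is invariant.
\end{proof}

\subsection{The Ramsey property}
Let $\CO$ be the convex hull of $\Z$ in $R$, and $\st:\CO\to\R$ the standard part map. If $R$ is archimedean, then $\CO=R$. A \emph{unit} is an element of $\CO^\times$. The letter $\delta$ always denotes a positive rational number. For $G\le\GL_n(\CO)$, let
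$$G_\delta=\{g\in G:\|g-1\|<\delta\},$$
where $\|\cdot\|$ is the operator norm.

\begin{defn}\label{ram}
A group $G\le\GL_n(\CO)$ has property (Ram) if for every partition of $G$ into finitely many sets from $\Ext(G)$, there are a piece $X$ and a $\delta$ such that for every finite $F\sub G_\delta$ there is $g\in G$ with $Fg\sub X$.
\end{defn}

\begin{remark}\label{subgroup}
Property (Ram) passes from $G$ to any $\CM$-definable subgroup $H$. Indeed, by definable choice there is an $\CM$-definable $\kappa:\GL_n(R)\to H$ with $\kappa(hg)=h\kappa(g)$ for $h\in H$, and we can pull back partitions along $\kappa$.
\end{remark}

\section{The topology of a flow}\label{sec-top}

Let $Y$ be a definable $G$-flow. For a non-empty clopen $W\sub Y$, let
$$U_W=\{g\in G: gW\cap W\ne\es\}.$$
We call a finite intersection of such sets \emph{basic}.

\begin{lemma}\label{continuity}
For every non-empty clopen $X\sub Y$, there are a non-empty clopen $W\sub X$ and a basic $V$ with $VW\sub X$. Moreover, the basic sets are a neighborhood basis at $1$ for a group topology on $G$, not necessarily Hausdorff.
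\end{lemma}
\begin{proof}
Suppose the first statement fails for $X$. Let $W_1,\dots,W_m\sub X$ be non-empty and clopen. By induction on $j\le m$, we find $g\in G$ such that every $gW_i$ meets $X$, and $gW_i$ also meets $Y\sm X$ for $i\le j$. For $j=0$, take $g=1$. Given $g$ for $j-1$, let $V$ be the intersection of the $U_Z$, where $Z$ ranges over the non-empty sets among all $gW_i\cap X$ and $gW_i\sm X$. By assumption, there is $h\in V$ with $h(gW_j\cap X)\not\sub X$. Then $hg$ works for $j$.

Thus a single translate of $X$ splits any finitely many non-empty clopen subsets of $X$. Applying this repeatedly to Boolean cells gives an infinite independent family of translates of $X$, a contradiction.

If $VW\sub X$ and $g,h\in V$, then $gW\sub gh^{-1}X\cap X$. So $VV^{-1}\sub U_X$. Since also $U_X^{-1}=U_X$ and $gU_Xg^{-1}=U_{gX}$, we obtain a group topology.
\end{proof}

\begin{fact}[Simon {\cite[Section 2]{simon-vc}}]\label{null}
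Let $\Omega_0,\Omega_1$ be disjoint open subsets of a second countable locally compact group. Suppose there is a bound on those $N$ for which there are elements $g_k$ $(k<N)$ and $x_\eta$ $(\eta\in\{0,1\}^N)$ with $g_kx_\eta\in\Omega_{\eta(k)}$ for all $k,\eta$. Then $\overline{\Omega_0}\cap\overline{\Omega_1}$ is Haar null.
\end{fact}

Now let $G\le\Or_n(R)$, and let $\overline G$ be the closure of $\st(G)$ in $\Or_n(\R)$. Fix a minimal subflow $Y$ of $S(G)$ and $y\in Y$. For $X\in\Ext(G)$, let
$$X_y=\{g\in G: X\in gy\}\in\Ext(G).$$
Let $\Omega(X)$ be the union of all open $B\sub\overline G$ such that $G\cap\st^{-1}(B)\sub X_y$, and put $X^\flat=\Int\overline{\Omega(X)}$.

\begin{prop}\label{flat}
Suppose $G\le\Or_n(R)$ has \textup{(Ram)}. Then $\Omega(X)\cup\Omega(G\sm X)$ is dense in $\overline G$, and $X\mapsto X^\flat$ is a $G$-equivariant homomorphism from $\Ext(G)$ to the Boolean algebra of regular open subsets of $\overline G$. The boundary of each $X^\flat$ is Haar null. In particular, $G$ is $\Ext$-amenable.
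\end{prop}
\begin{proof}
We first show that every $U_W$ contains some $G_\delta$. Write $Y=\bigcup_{i\le k}g_iW$. The sets $\{h:hy\in g_iW\}$ cover $G$. By (Ram), there are $i$ and $\delta$ such that for each $f\in G_\delta$, some $h$ satisfies $hy,fhy\in g_iW$. So $G_\delta\sub U_{g_iW}$. As $G_\delta$ is invariant under conjugation, $G_\delta\sub U_W$.

Let $B\sub\overline G$ be non-empty and open, and $B'=G\cap\st^{-1}(B)$. Finitely many left translates of $B'$ cover $G$, so the closure of $B'y$ has interior in $Y$. This interior contains a non-empty clopen set on which $X$ is decided; say it lies in the clopen set given by $X$. By Lemma \ref{continuity} and the last paragraph, there are $g\in B'$ and $\delta$ with $G_\delta g\sub X_y$. Then $\st(g)\in B\cap\Omega(X)$. This proves density.

The map $\Omega$ is equivariant and preserves finite intersections, and $\Omega(\es)=\es$. Together with density, this shows that $X\mapsto X^\flat$ is an equivariant homomorphism, and that the boundary of $X^\flat$ is $\overline{\Omega(X)}\cap\overline{\Omega(G\sm X)}$. A configuration as in Fact \ref{null} for these two open sets can be moved into $\st(G)$ and lifted to $G$, where it gives $N$ independent translates of $X_y$. So $N$ is bounded, and the boundary is null. The Haar measure of $X^\flat$ is therefore additive in $X$, and it is invariant.
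\end{proof}

\section{The M\"obius group}\label{sec-mobius}

This section proves the inductive step.

\begin{theorem}\label{step}
Let $d\ge1$. If $\Or_d(R)$ is $\Ext$-amenable, then $\Or_{d+1}(R)$ has \textup{(Ram)}.
\end{theorem}

Consider the quadratic form $\Phi(x_0,x,x_\infty)=|x|^2-x_0x_\infty$ on $R\times R^d\times R$. Let $G$ be the subgroup of $\GL_{d+2}(\CO)$ that preserves $\Phi$. It acts on the set $\Sph=R^d\cup\{\infty\}$ of isotropic lines, where $a\in R^d$ is the line through $(1,a,|a|^2)$. The substitution $x_0=s+w$, $x_\infty=s-w$ identifies $\Sph$ with the unit sphere in $R^{d+1}$, and exhibits $\Or_{d+1}(R)$ as a semialgebraic subgroup of $G$, transitive on $\Sph$. The standard part map from $\Sph$ to the real sphere $\Sph(\R)$ is equivariant, and $\st(a)\ne\infty$ exactly when $a\in\CO^d$.

The group $G$ contains the inversion $a\mapsto a/|a|^2$, the rotations in $\Or_d(R)$, the dilations $D(\lambda):a\mapsto\lambda a$ for $\lambda\in\CO^\times$, and the translations $u(t):a\mapsto a+t$ for $t\in\CO^d$, given by
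$$u(t)(x_0,x,x_\infty)=(x_0,\ x+x_0t,\ x_\infty+2\,x\cdot t+x_0|t|^2).$$
The stabilizer of $\infty$ is $\CO^d\rtimes(\CO^\times\times\Or_d(R))$. It is conjugate by the inversion to the stabilizer $P$ of $0$. By Lemma \ref{average} and the hypothesis of the theorem, \emph{every definable $G$-flow has a $P$-invariant probability measure.}

By Remark \ref{subgroup}, it suffices to prove (Ram) for $G$.

$ $\\
\textbf{In the rest of this section, we fix a finite partition of $G$ into sets from $\Ext(G)$, and a minimal subflow $Y$ of the Stone space of the algebra generated by the left translates of its pieces.}
$ $\\

Let $\CX$ be the family of clopen subsets of $Y$ given by these translates and their complements. Every non-empty clopen set contains a non-empty finite intersection of members of $\CX$. We write $y+t$ for $u(t)y$, and we identify $s\in\CO$ with $(s,0,\dots,0)\in\CO^d$. For a non-empty clopen $W$, let
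$$V_W=\{t\in\CO^d:(W+t)\cap W\ne\es\}.$$
Note that $V_{W+b}=V_W$. Let $\CV_d$ be the filter on $\CO^d$ generated by the sets $V_W$ and the balls $\{|t|<\delta\}$, and let $\CV$ be its trace on $\CO$. By Lemma \ref{continuity}, these are the neighborhood filters of $0$ for group topologies. Our goal is to show that $\CV$ is generated by the intervals $(-\delta,\delta)$.

It is convenient to fix a sufficiently saturated elementary extension of the many-sorted structure consisting of $R$, $G$ and $Y$, with all relations named. It is only a bookkeeping device and is not NIP. We denote extensions of sets by a star, put $K=R^*$, and call $x\in K$ \emph{infinitesimal} if $|x|<\delta$ for all $\delta$. Let
$$N=\bigcap_W U_W^*,\qquad J=\bigcap_{V\in\CV_d}V^*,\qquad I=\bigcap_{V\in\CV}V^*.$$
Then $N$ is a subgroup of $G^*$ normalized by $G$, and $J$ is the group of infinitesimal vectors $t$ with $u(t)\in N$. So $J$ is invariant under $\CO^\times$ and $\Or_d(R)$. Using reflections and permutations of coordinates, we get $J=I^d$. By saturation, $\CV_d$ is generated by the sets $V^d$, $V\in\CV$. Since every element of $\CO$ is a sum of two units, $I$ is an $\CO$-module.

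\subsection{Covering the sphere}

\begin{lemma}\label{cover}
\begin{enumerate}
\item For every non-empty clopen $W\sub Y$, there are $b\in\CO^d$ and a finite $F\sub Y$ such that $pF$ meets $W-b$ for every $p\in P$.
\item For every $V\in\CV_d$, finitely many $G$-translates of $V$ cover $\Sph$.
\item Every $V\in\CV$ contains a unit.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1.} We prove (1), and (2) for $V=V_W\cap\{|t|<\delta\}$. This step is valid in any minimal definable $G$-flow.

Let $\mu$ be a $P$-invariant probability measure on $Y$. For $a=g0\in\Sph$, the measure $\mu_a=g\mu$ depends only on $a$. For $b\in\CO^d$, we have $\mu_b(W)=\mu(W-b)$. Write $Y=\bigcup_{i\le k}g_iW$, and let
$$D=\{a\in\Sph:\mu_a(W)\ge1/k\}.$$
For each $a$, some $g_iW$ has $\mu_a$-measure at least $1/k$. Hence $\Sph=\bigcup_i g_iD$.

For $r\in\mathbb N$, let $B_r=\{t:|t|\le r\}$ and $E_r=\bigcup_ig_i(\Sph\sm B_r)$. As $r$ grows, $\st(E_r)$ shrinks to the finite set of points $\st(g_i\infty)$. Some $h\in\Or_{d+1}(R)$ moves this finite set off itself, so for large $r$ we have $hE_r\cap E_r=\es$. For each $a$, one of $a$ and $ha$ lies outside $E_r$. Therefore the sets $g_i(D\cap B_r)$ and $h^{-1}g_i(D\cap B_r)$ cover $\Sph$.

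In particular, there is $b\in\CO^d$ with $\mu(W-b)\ge1/k$. Fact \ref{vc}, applied to the sets $p^{-1}(W-b)$, gives (1).

If $b-b'\notin V_W$, then $W-b$ and $W-b'$ are disjoint. So a subset of $D\cap B_r$ whose non-zero differences avoid $V_W$ has at most $k$ elements. Divide $D\cap B_r$ into finitely many sets of diameter less than $\delta$, and take a maximal such subset in each. We see that finitely many sets $b+V$ cover $D\cap B_r$. This proves (2) for $V$.

\emph{Step 2.} Let $V=V_{W_1}\cap\dots\cap V_{W_m}\cap\{|t|<\delta\}$. By (1), after translating the $W_j$, there is a finite $F\sub Y$ such that $pF$ meets $W_j$ for all $p\in P$ and all $j$. Let $\Omega_j=W_j+\CO^d$, an open set. If $g0\in\CO^d$, then $g\in u(g0)P$, and so $gF$ meets every $\Omega_j$.

Let $Z$ be a minimal subflow of the orbit closure of $(\mathrm{id}_F,0)$ in $Y^F\times\Sph(\R)$. Each coordinate projection of $Z$ is a factor map onto a minimal flow. Hence there is $(\xi,a)\in Z$ such that $a\ne\infty$ and no coordinate of $\xi$ lies on the boundary of any $\Omega_j$. Since $a\ne\infty$, the tuple $\xi$ is a limit of tuples $(gy)_{y\in F}$ with $g0\in\CO^d$. So for each $j$, some coordinate $\xi_j$ of $\xi$ lies in $\overline{\Omega_j}$, and therefore in $\Omega_j$. Say $\xi_j\in W_j+t_j$.

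The orbit closure $Y'$ of $(\xi_1,\dots,\xi_m)$ in $Y^m$ is an image of $Z$, so it is a minimal definable flow. The set $W'=Y'\cap\prod_j(W_j+t_j)$ is non-empty and clopen in $Y'$, and $V_{W'}\sub\bigcap_jV_{W_j}$. Step 1, applied to $Y'$ and $W'$, gives (2).

\emph{Step 3.} If $V\in\CV$ contains no unit, then the standard part of each $G$-translate of $V^d$ is a single point. This contradicts (2).
\end{proof}

\subsection{The ring structure}

\begin{lemma}\label{ring}
If $s\in I$, then $s/(1+s)\in I$. Moreover, $I\cdot I\sub I$.
\end{lemma}
\begin{proof}
Let $f(s)=s/(1+s)$, and fix $s\in I$. Let $l\in P$ be the conjugate of $u(1)$ by the inversion. It acts on the first axis as $f$. For $q\in\Q^\times$, put
$$g_q=D(q)\,l\,u(s)\,l^{-1}D(q)^{-1}\in N,$$
and let $g_0=1$. Then $g_q0=qf(s)$, so $g_q=u(qf(s))\,p_q$ for some $p_q\in P^*$.

Let $X\sub Y$ be non-empty and clopen. We show that $f(s)\in V_X^*$. By Lemma \ref{continuity}, there is a non-empty clopen $W$ with $NW^*\sub X^*$. After translating $X$ and $W$ by the same vector, Lemma \ref{cover}(1) gives a finite $F\sub Y$ such that $pF$ meets $W$ for all $p\in P$. So for each $q$, there is $y\in F$ with $p_q^{-1}y\in W^*$, and then
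$$y+qf(s)=g_qp_q^{-1}y\in X^*.$$
Thus the sets $\{q\in\Q:y+qf(s)\in X^*\}$, $y\in F$, cover $\Q$. Each is a pointwise limit of members of the uniform family $\{q:y+qt\in X\}$, $t\in\CO$, so it is in $\Ext(\Q)$. By Lemma \ref{qlemma}, one of them contains $q$ and $q+1$. Hence $f(s)\in V_X^*$. As $f(s)$ is infinitesimal, $f(s)\in I$.

Since $f^{-1}(s)=-f(-s)$, the set $I$ is also closed under $f^{-1}$. The identity
$$f(s)+f(-s)=2f(-s^2)$$
now shows that $s^2\in I$. Polarization gives $I\cdot I\sub I$.
\end{proof}

By saturation, for every $V\in\CV$ there is $V'\in\CV$ with $V'V'\sub V$.

\begin{lemma}\label{bounded}
There is $V_0\in\CV$, contained in $[-1,1]$, such that for every $V\in\CV$,
$$\{\lambda\in\CO:\lambda V_0\sub V\}\in\CV.$$
In particular, $\lambda V_0\sub V$ for some unit $\lambda$.
\end{lemma}
\begin{proof}
We start with a claim.

$ $\\
\noindent\textbf{Claim.} {\em There is $V\in\CV$ such that for every $X\in\CX$ and non-empty clopen $W\sub X$, there are a non-empty clopen $W'\sub W$ and a unit $\lambda$ with $W'+\lambda V\sub X$.}

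\begin{proof}[Proof of Claim]
Suppose not. The sets
$$T(y,\lambda,X)=\{s\in\CO:y+\lambda s\in X\},\qquad y\in Y,\ \lambda\in\CO^\times,\ X\in\CX,$$
form a uniform family. We construct members $T_1,T_2,\dots$ of it such that every Boolean cell of $T_1,\dots,T_n$ has interior in the topology of $\CV$. This contradicts NIP.

Given $T_1,\dots,T_n$, choose a point $a_i$ in the interior of each of the $m=2^n$ cells, and an open $V\in\CV$ such that $a_i+V$ lies in the $i$-th cell. Let $X$ and $W$ witness that the claim fails for $V$. By Lemma \ref{continuity}, there are a non-empty clopen $W_0\sub W$ and $V'\in\CV$ with $W_0+V'\sub W$. By Lemma \ref{cover}(3), there is a unit $\lambda$ with $\lambda a_i\in V'$ for all $i$.

We define non-empty clopen sets $W_0\supseteq W_1\supseteq\dots\supseteq W_m$. Since $W_{i-1}+\lambda a_i\sub W$, the choice of $X$ and $W$ gives $v_i\in V$ such that
$$W_i=\{y\in W_{i-1}:y+\lambda(a_i+v_i)\notin X\}$$
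is non-empty. By Lemma \ref{continuity} again, there are $y$ and $V''\in\CV$ with $y+V''\sub W_m$. Let $T_{n+1}=T(y,\lambda,X)$. It contains $a_i+\lambda^{-1}V''$ and is disjoint from $a_i+v_i+\lambda^{-1}V''$. Both $a_i$ and $a_i+v_i$ are interior points of the $i$-th cell, so the construction continues.
\end{proof}

Take $V$ as in the claim, and $V_0\in\CV$ inside $[-1,1]$ with $V_0V_0\sub V$. Let $W$ be non-empty and clopen, and choose $X_j\in\CX$ with $\es\ne X_1\cap\dots\cap X_m\sub W$. Applying the claim $m$ times, we find a non-empty $W'\sub\bigcap_jX_j$ and units $\lambda_j$ with $W'+\lambda_jV\sub X_j$ for all $j$. If $\lambda\in\bigcap_j\lambda_jV_0$, then $W'+\lambda V_0\sub W$, and hence $\lambda V_0\sub V_W$. Also $\lambda V_0\sub(-\delta,\delta)$ if $|\lambda|<\delta$. This proves the statement for the generators of $\CV$, which suffices.
\end{proof}

\subsection{Valuations}

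\begin{lemma}\label{valuations}
There are pairwise incomparable valuation rings $\CO_0,\dots,\CO_r$ of $K$, containing $\Q$ and with maximal ideals $\fm_0,\dots,\fm_r$, such that $\CO_0$ is convex and $I=\fm_0\cap\dots\cap\fm_r$.
\end{lemma}
\begin{proof}
Let $A=\bigcup_{\lambda\in\CO^\times}\lambda V_0^*$. By Lemmas \ref{ring} and \ref{bounded}, $A$ is a subring of $K$ containing $\CO$, and $I$ is an ideal of $A$. Every element of $A$ is bounded by an integer. By Lemma \ref{ring}, $1+I\sub A^\times$, so $I$ lies in every maximal ideal of $A$.

\emph{The localizations of $A$ are valuation rings of $K$.} By Lemma \ref{cover}(2), there are $g_1,\dots,g_k\in G$ such that every point of $\Sph^*$ is moved into $A^d$ by some $g_j$. For $x,z\in K$, not both zero, consider the isotropic vector $v=(x^2,(xz,0,\dots,0),z^2)$. The first coordinate of $g_jv$ is $q_j(x,z)$, where $q_j$ is a binary quadratic form over $\CO$. For some $j$, we have $g_jv=q_j(x,z)\,(1,a,|a|^2)$ with $a\in A^d$. Applying $g_j^{-1}$, we obtain for this $j$ that
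\begin{equation}\label{bezout}
x^2,\ xz,\ z^2\ \in\ q_j(x,z)A.
\end{equation}
The three quotients by $q_j(x,z)$ generate the unit ideal, because $q_j$ has coefficients in $A$. So, for a maximal ideal $\fn$, one of them is invertible in $A_\fn$. It follows that $x/z$ or $z/x$ lies in $A_\fn$, as required. In particular, $A$ is integrally closed in $K$.

\emph{The ring $A$ has finitely many maximal ideals.} The rings $A_\fn$ are pairwise incomparable, so at most one is convex. If $A_\fn$ is not convex, then its maximal ideal contains some $w>1$, and $w-1$ is a square in $K$ with residue $-1$. Since every element of $K$ is a square up to sign, every element of $A/\fn$ is then a square. Suppose $A_{\fn_1},\dots,A_{\fn_k}$ are distinct and non-convex. Then $q_j$ has a non-trivial zero modulo $\fn_j$. By the Chinese remainder theorem, there are $x,z\in A$ that reduce to such a zero modulo $\fn_j$ for every $j$. This contradicts (\ref{bezout}).

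\emph{The ideal $I$ is radical.} Suppose $z^2\in I$. Every $V\in\CV$ contains a unit $\lambda$, and $z^2\in\lambda^2V_0^*$. By saturation, there is a non-zero $\varepsilon\in I$ with $z^2\in\varepsilon^2V_0^*$. As $A$ is integrally closed, $z\in\varepsilon A\sub I$.

The primes below a maximal ideal of $A$ form a chain. So there are finitely many primes $\fp_0,\dots,\fp_r$ minimal over $I$, and $I=\bigcap_i\fp_i$. The valuation rings $\CO_i=A_{\fp_i}$ are pairwise incomparable. Every maximal ideal $\fn$ contains some $\fp_i$, and then $\fm_i\sub A_\fn$. Hence $\bigcap_i\fm_i\sub A$, and so $\bigcap_i\fm_i=\bigcap_i\fp_i=I$.

Finally, the infinitesimal elements of $A$ form a prime $\fq\supseteq I$, say $\fq\supseteq\fp_0$. The maximal ideal of the valuation ring $A_\fq$ consists of infinitesimals, so $[-1,1]\sub A_\fq\sub\CO_0$. Hence $\CO_0$ is convex.
\end{proof}

The next lemma is where NIP is applied to a function that is not rational.

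\begin{lemma}\label{one}
We have $r=0$.
\end{lemma}
\begin{proof}
Suppose $r\ge1$. By approximation for incomparable valuation rings \cite[Section 3.2]{ep}, there is $e\in\fm_0$ with $1-e\in\fm_i$ for all $i\ge1$. Put $c=e/(1-e)$. Then $c\in\fm_0$, and $c\notin\CO_i$ for $i\ge1$.

Fix $n$. We claim that for every $\eta\in\{\pm1\}^n$, there is an infinitesimal $x_\eta\in K$ with
\begin{equation}\label{pattern}
\sqrt{1+jx_\eta}-1\in I\quad\Longleftrightarrow\quad\eta_j=1\qquad(j=1,\dots,n).
\end{equation}
For $\mathbf 1=(1,\dots,1)$, take $x_{\mathbf 1}=0$. Let $\eta\ne\mathbf 1$. The equations $z_j^2=1+jx$, $j=1,\dots,n$, define a smooth irreducible curve over $\Q$. Let $C$ be its smooth projective model, and $C_\eta$ the rational point $(x,z)=(0,\eta)$. The curve $C\sm\{C_\eta\}$ is affine, so it has a regular function $h$, defined over $\Q$, with a simple zero at $C_{\mathbf 1}$. By the inverse function theorem, transferred from $\R$ to $K$, there is $\xi\in C(K)$ such that $h(\xi)=c$, and $x(\xi)$ and all $z_j(\xi)-1$ are bounded in absolute value by an integer multiple of $|c|$. Put $x_\eta=x(\xi)$. Then
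$$z_j(\xi)=\sqrt{1+jx_\eta}\equiv1\pmod{\fm_0}.$$
Now let $i\ge1$. Since $C$ is projective, $\xi$ extends to an $\CO_i$-point of $C$. Its reduction is $C_\eta$, for otherwise it would be an $\CO_i$-point of $C\sm\{C_\eta\}$, and $c=h(\xi)$ would lie in $\CO_i$. Hence $z_j(\xi)\equiv\eta_j\pmod{\fm_i}$. As $I=\bigcap_i\fm_i$, we obtain (\ref{pattern}).

Next we find $T\in\CV\cap\Ext(R)$, independent of $n$, with $T\sub V_0$. The set $V_0$ contains some $(-\delta,\delta)\cap V_{W_1}\cap\dots\cap V_{W_m}$. By Lemma \ref{continuity}, there is $y_l\in W_l$ such that $\{s:y_l+s\in W_l\}\in\CV$, and this set is contained in $V_{W_l}$. So we can take
$$T=\{s\in(-\delta,\delta):y_l+s\in W_l\text{ for }l=1,\dots,m\}.$$

Choose $V\in\CV$ such that $V^*$ omits those of the finitely many elements $\sqrt{1+jx_\eta}-1$ that are not in $I$. By Lemma \ref{bounded}, there is a unit $\lambda$ with $I\sub\lambda T^*\sub V^*$. So (\ref{pattern}) holds with $\lambda T^*$ in place of $I$. By elementarity, there are $x_\eta\in R$ for which it holds with $\lambda T$. Therefore the uniform family
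$$\{w\in R: 1+wx\ge0\text{ and }\sqrt{1+wx}-1\in\lambda T\},\qquad x,\lambda\in R,$$
shatters $\{1,\dots,n\}$. Since $n$ was arbitrary, this contradicts NIP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By Lemmas \ref{valuations} and \ref{one}, $I$ is convex. Let $V\in\CV$. By saturation, there is $V'\in\CV$ such that $[-|s|,|s|]\sub V$ for all $s\in V'$. Since $V'$ contains a unit, $V$ contains some $(-\delta,\delta)$. Hence $u(s)\in N$ for every infinitesimal $s\in K$.

The real Lie algebra $\mathfrak{so}(d+1,1)$ is simple, so it is spanned by the conjugates of the generator of $s\mapsto u(s)$. Hence there are $g_1,\dots,g_m\in G$, with real algebraic entries, such that
$$(s_1,\dots,s_m)\mapsto\prod_{i}g_i\,u(s_i)\,g_i^{-1}$$
is a local diffeomorphism at $0$ into the real orthogonal group of $\Phi$. By transfer, every element of $G^*$ infinitesimally close to $1$ is such a product with all $s_i$ infinitesimal, and so lies in $N$. By saturation, every basic set contains some $G_\delta$.

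Some piece $X$ of our partition gives a non-empty clopen subset of $Y$. By Lemma \ref{continuity}, there are $y\in Y$ and $\delta$ such that $G_\delta y$ lies in this clopen set. For every finite $F\sub G_\delta$, the set $\bigcap_{f\in F}f^{-1}X$ then belongs to the ultrafilter $y$. Any element $g$ of it satisfies $Fg\sub X$. So $G$ has (Ram).
\end{proof}

\section{Proofs of Theorems A, B and C}\label{sec-proofs}

\begin{theorem}\label{main}
Every $\CM$-definable subgroup of $\Or_n(R)$ has \textup{(Ram)} and is $\Ext$-amenable.
\end{theorem}
\begin{proof}
The group $\Or_1(R)$ is finite. By Theorem \ref{step}, Proposition \ref{flat} and induction, every $\Or_n(R)$ has (Ram). Now apply Remark \ref{subgroup} and Proposition \ref{flat}.
\end{proof}

Recall that an $\CM$-definable, definably compact subgroup $G$ of $\GL_n(R)$ is conjugate into $\Or_n(R)$. Indeed, it preserves the unique ellipsoid of maximal volume inscribed in the convex body $\{v:|gv|\le1\text{ for all }g\in G\}$.

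\begin{proof}[Proof of Theorem A]
(1) An invariant measure in $\WR$ restricts to one in $\CM$. Conversely, suppose $G$ is definably amenable in $\CM$. By Conversano and Pillay \cite[Section 4]{cp}, the quotient $L$ of $G$ by the solvable radical of $G^0$ is definably compact. Since $L$ is semisimple, its adjoint representation has finite kernel \cite{pps}. We obtain an $\CM$-definable homomorphism from $G$ onto a subgroup $H$ of some $\Or_m(R)$, with virtually solvable kernel. It has an $\CM$-definable section. By Theorem \ref{main} and Lemma \ref{average}, $S(G)$ has an invariant probability measure.

(2) We may assume $G\le\Or_n(R)$. The subgroup $\bigcap_\delta G_\delta$ is type-definable in $\CM$ and has bounded index. So it suffices to show that it is contained in every subgroup $L$ of bounded index that is type-definable in $\WR$. Let $D\supseteq L$ be definable. By compactness, there is a definable $X\supseteq L$ with $XX^{-1}\sub D$, and finitely many sets $Xg_i$ cover $G$. By (Ram), there are $i$ and $\delta$ such that for each $f\in G_\delta$, some $g$ satisfies $g,fg\in Xg_i$. Hence $G_\delta\sub XX^{-1}\sub D$.
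\end{proof}

\begin{proof}[Proof of Theorem B]
Since $\R^n$ is abelian, Lebesgue measure extends to a translation-invariant measure $\nu$ on all its subsets \cite{tw}. Let $m$ be a left-invariant probability measure on $\Ext(\Or_n(\R))$. If $X$ is definable and contained in a ball $B$ centered at $0$, then by Fact \ref{vc}, applied to the Stone space of $\Ext(B)$, the function $\rho\mapsto\nu(\rho^{-1}X)$ on $\Or_n(\R)$ is a uniform limit of $\Ext$-simple functions. Put
$$\mu(X)=\int\nu(\rho^{-1}X)\,dm(\rho).$$
Then $\mu$ is additive, invariant under translations and under $\Or_n(\R)$, and equal to Lebesgue measure when $X$ is measurable. For unbounded $X$, let $\mu(X)$ be the supremum of the values on its bounded definable subsets.
\end{proof}

Corollary \ref{corBT} follows at once.

\begin{proof}[Proof of Theorem C]
The group $G$ is semialgebraic, and we may assume $G\le\Or_n(\R)$. By Theorem \ref{main}, Proposition \ref{flat} applies, with $\overline G=G$. The ultrafilter $y$ converges to a point of $G$, and after translating $y$ we may assume that this point is $1$. Then $\Int X\sub X_y$, and hence $\Int X\sub X^\flat$, for every $X\in\Ext(G)$.

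Call a set small if it is contained in some $Z\cup E$, where $Z\in\Ext(G)$, $Z^\flat=\es$, and $E$ is nowhere dense. The small sets form a left-invariant ideal. If $Z\cup E$ contained a non-empty open set, then $Z$ would have interior, contradicting $Z^\flat=\es$. In particular, two regular open sets that differ by a small set are equal.

Let $X\in\Ext(G)$. The set $X_y$ contains $\Omega(X)$ and is disjoint from $\Omega(G\sm X)$. So $X_y\triangle X^\flat$ is nowhere dense. For the same reason, $\Omega(X)\sub(X_y)^\flat$ and $\Omega(G\sm X)\sub(G\sm X_y)^\flat$, which gives $(X_y)^\flat=X^\flat$. Thus $(X\triangle X_y)^\flat=\es$, and $X\triangle X^\flat$ is small. The remaining statements are in Proposition \ref{flat}.
\end{proof}

\begin{remark}\label{local}
The proof of Theorem B never projects a definable set. It uses only Boolean combinations, preimages under semialgebraic families of maps, and pointwise limits. Hence, in Corollary \ref{corBT}, there are a piece $X_i$ and a semialgebraic map $f$ such that the relation $f(x,y)\in X_i$ has infinite VC-dimension.
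\end{remark}

\section{Optimality}\label{sec-opt}

We show that our results are optimal in two ways:
\begin{itemize}
\item (Example \ref{acvf}). It is not enough that the rotations of a set have finite VC-dimension, and real closed fields cannot be replaced by algebraically closed ones.
\item (Example \ref{codf}). In Theorem B, isometries cannot be replaced by volume-preserving affine maps.
\end{itemize}

\begin{example}\label{acvf}
Let $v$ be a valuation on $\C$ extending the $5$-adic one, and identify the sphere with $\mathbb P^1(\C)$. Let $X=\{z\in\C:v(z)=0\}$ and $\zeta=(2+i)/(2-i)$. Then $|\zeta|=1$ and $v(\zeta)\ne0$, so the rotations $\zeta^nX$, $n\in\Z$, are pairwise disjoint. On the other hand, the rotation $\rho(z)=(z-1)/(z+1)$ maps the complement of $X$ into $X$, so $X$ and $\rho^{-1}X$ cover the sphere. Hence no rotation-invariant probability measure is defined on $X$.

The images of $X$ under all M\"obius maps are uniformly definable in the NIP structure $\langle\C,+,\cdot,v\rangle$, so they have finite VC-dimension. The same argument shows that $\mathrm{PGL}_2(\C)$ is not definably amenable in this structure, although it is in the stable field $\C$.
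\end{example}

\begin{example}\label{codf}
Let $\partial$ be a derivation that makes $\R$ a closed ordered differential field \cite{brouette}. The structure $\langle\R,+,\cdot,\partial\rangle$ is NIP \cite{fk}. Suppose $\mu$ is a measure on its definable subsets of the plane, invariant under translations and $\mathrm{SL}_2(\Z)$, with $\mu(Q)=1$ for $Q=[0,1)^2$. The action of $\mathrm{SL}_2(\Z)$ on $Q$ modulo $\Z^2$ preserves $\mu$, and $\partial:Q\to\R^2$ is equivariant. The set $\{x\in Q:\partial x=0\}$ is null, since for $\partial t\ne0$ its translates by the vectors $(t/k,0)$, $k\ge1$, are disjoint and lie in a bounded set. So $x\mapsto\R\,\partial x$ pushes $\mu$ forward to an $\mathrm{SL}_2(\Z)$-invariant probability measure on the semialgebraic subsets of $\mathbb P^1(\R)$. This induces an invariant Borel probability measure on $\mathbb P^1(\R)$, which does not exist. Thus von Neumann's paradox in the plane, unlike that of Banach and Tarski, is compatible with NIP.
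\end{example}

Our proof relies on the embedding of $\Or_n$ in a M\"obius group, and it leaves two cases open.

\begin{question}
Does Theorem A(2) hold for definably compact groups that are not linear, such as elliptic curves?
\end{question}

\begin{question}
Let $R=\R$. Does Haar measure on $\mathrm{SL}_3(\R)$ extend to a left-invariant measure on the relatively compact definable subsets?
\end{question}

\end{document}
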